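\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A short proof of a multidimensional polynomial Szemer\'edi theorem]{A short proof of the multidimensional polynomial Szemer\'edi theorem for block independent polynomials}
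\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He and Shao recently counted the configurations $x,x+P_1(t),\dots,x+P_m(t)$ in subsets of $\F_p^k$, with a power-saving error, for block independent vector polynomials $P_1,\dots,P_m$. We give a short proof of their theorem in full generality. Apart from the Weil bound it is self-contained, and it uses no concatenation theorem. The main device is a downward induction on a subspace under which one of the functions is invariant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $p$ be a prime and let $G=\F_p^k$. Vector polynomials $P_1,\dots,P_m\in\F_p[t]^k$ vanishing at $0$ determine the progressions
\[
 x,\quad x+P_1(t),\quad\dots,\quad x+P_m(t)\qquad(x\in G,\ t\in\F_p).
\]
He and Shao \cite{HS} found an asymptotic formula for weighted counts of these progressions under an independence hypothesis. This paper gives a simpler proof of their formula.

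\subsection{Main results}

Let $V_i\subset G$ be the span of the coefficient vectors of $P_i$, and let $W_i\subset\F_p[t]$ be the span of its $k$ coordinates. For a subspace $H\subset G$ and $f:G\to\C$, put $\E(f\vert H)(x)=\E_{h\in H}f(x+h)$. The count and its expected main term are
\begin{align*}
 \Lam_P(f_0,\dots,f_m)&=\E_{x\in G}\E_{t\in\F_p}f_0(x)\prod_{i=1}^mf_i(x+P_i(t)),\\
 M_P(f_0,\dots,f_m)&=\E_{x\in G}f_0(x)\prod_{i=1}^m\E(f_i\vert V_i)(x).
\end{align*}

\begin{theorem}[He--Shao]\label{thm:main}
For all $k,m,d$ there is $c=c(k,m,d)>0$ with the following property. If $P_1,\dots,P_m\in\F_p[t]^k$ have degree at most $d$, vanish at $0$, and satisfy
\begin{equation}\label{eq:independence}
 W_1+\dots+W_m=W_1\oplus\dots\oplus W_m,
\end{equation}
then any $1$-bounded functions $f_0,\dots,f_m:G\to\C$ obey
\begin{equation}\label{eq:count}
 \Lam_P(f_0,\dots,f_m)=M_P(f_0,\dots,f_m)+O_{k,m,d}(p^{-c}).
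\end{equation}
\end{theorem}

When all $km$ coordinates are linearly independent, every $V_i$ equals $G$ and the main term is $\prod_i\E f_i$. For indicator functions one obtains the following consequence, also from \cite{HS}.

\begin{corollary}\label{cor:szemeredi}
Under the hypotheses of Theorem~\ref{thm:main}, a set $A\subset G$ of density $\delta$ contains all of $x,x+P_1(t),\dots,x+P_m(t)$ for at least $(\delta^{m+1}-O_{k,m,d}(p^{-c}))p^{k+1}$ pairs $(x,t)$. In particular, there is $c'=c'(k,m,d)>0$ such that one of these pairs has $t\ne0$ whenever $\delta\ge p^{-c'}$ and $p$ is large in terms of $k,m,d$.
\end{corollary}

\subsection{Relation to prior works}

The qualitative model for these statements is the theorem of Bergelson and Leibman \cite{BL}. In $\F_p$, power savings for three-term progressions were found by Bourgain and Chang \cite{BC}, Peluse \cite{PeluseThree}, and Dong, Li and Sawin \cite{DLS}. Peluse \cite{Peluse} treated any number of linearly independent polynomials by introducing degree lowering. In higher dimensions, after work of Han, Lacey and Yang \cite{HLY} on corners, Kuca \cite{KucaDistinct,Kuca} settled the case in which each $V_i$ is a line.

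The only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite{HS}, which extends Kuca's argument. It has four stages.
\begin{enumerate}
\item It quotes and refines the box norm estimate \cite[Proposition~4.3]{Kuca}. That estimate rests on a PET induction which tracks coefficients, and on a quantitative concatenation theorem of the kind introduced in \cite{TZ}.
\item It proves \eqref{eq:count} when one function is invariant along a line. This takes an inverse theorem for a mixed box norm, and an induction in which the polynomials are projected and split.
\item It corrects the directions of the box norm by the norm smoothing of Frantzikinakis and Kuca \cite{FK}, passing control to a second function and back.
\item It lowers the degree of the resulting Gowers norm.
\end{enumerate}
We replace stage (1) by a PET induction, proved in full, that need not identify the directions it produces. Stage (2) disappears, and stages (3) and (4) become two cases of one short lemma. Outside the PET induction the polynomials never change, and the dimensions of the $V_i$ play no role. The proof is thus also a simplification in Kuca's setting. We do not claim a better exponent $c$.

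Several of our tools are borrowed. PET induction is due to Bergelson \cite{Bergelson}, and the way we order polynomials is a variant of the weights in \cite{BL}. Removing the eigenfunction restriction from one function at a time is the scheme of \cite{Peluse,FK,Kuca,HS}. Degree lowering for dual functions, and the dual-difference interchange that opens the proof of Lemma~\ref{lem:exchange}, come from Peluse and Prendiville \cite{PP}. The idea of replacing the directions of a box norm one by one is from \cite{FK}, and convex hulls of dual functions are familiar from Hahn--Banach arguments \cite{Gowers}. For related work, see \cite{KKL} on degree lowering for box norms, and \cite{KKS} on smoothing for ergodic averages along vector polynomials, which again builds on concatenation. What we believe to be new is the induction on the invariance subspace, the form of PET induction that drives it (Proposition~\ref{prop:pet}), and the second step of Lemma~\ref{lem:exchange}, which smooths a norm without passing to another function.

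\subsection{Proof sketch of Theorem \ref{thm:main}}

Fix an index $i$. We want to replace $f_i$ by $\E(f_i\vert V_i)$ in $\Lam_P$, knowing by induction that this is allowed when $f_i$ is an eigenfunction. We show that it is allowed for all $K$-invariant $f_i$, by downward induction on the subspace $K$. The case $K\supset V_i$ is trivial, and the case $K=\{0\}$ is the goal.

If $K\not\supset V_i$, we run PET induction with degrees measured modulo $K$. It yields a box norm along subspaces strictly larger than $K$. We do not need to know which subspaces these are, because all of them have already been treated. This lets us exchange each one for $V_i$ in the box norm of a dual function. The eigenfunction case then deletes the repeated copies of $V_i$, leaving the norm $\|\E(\,\cdot\,\vert V_i)\|_2$.

\subsection*{Notation}

Averages are normalized, $\langle f,g\rangle=\E_{x\in G}f(x)\overline{g(x)}$, and $\|f\|_2^2=\langle f,f\rangle$. We call $f$ \emph{$1$-bounded} if $|f|\le1$, \emph{unimodular} if $|f|=1$, and \emph{$H$-invariant} if $f=\E(f\vert H)$. We write $e_p(u)=e^{2\pi iu/p}$, denote complex conjugation by $\cC$, and set $P_0=0$.

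Implied constants and the exponent $c>0$ may change from line to line. They depend only on $k,m,d$ and on any parameters shown as subscripts. For $A,B\in[0,1]$ we write
\[
 A\lesssim B\qquad\text{to mean}\qquad A\ll B^c+p^{-c}.
\]
Any bounded number of such relations can be chained. Throughout, $P_1,\dots,P_m$ satisfy the hypotheses of Theorem~\ref{thm:main}. We assume $p>d$, since otherwise \eqref{eq:count} is trivial.

\section{Proof outline}\label{sec:outline}

This section sets up the induction and states the two propositions on which it rests. They are proved in Sections~\ref{sec:pet} and~\ref{sec:exchange}, and combined in Section~\ref{sec:completion}.

\subsection{Dual functions and induction setup}

\begin{definition}
Let $V\subset G$ be a subspace. A $1$-bounded function $f:G\to\C$ is an \emph{eigenfunction} along $V$ if for each $x\in G$ there is a linear form $\lambda_x\in V^*$ with
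\[
 f(x+v)=f(x)e_p(\lambda_x(v))\qquad(v\in V).
\]
The set of these functions is denoted by $\cE(V)$.
\end{definition}

The set $\cE(V)$ contains the $1$-bounded $V$-invariant functions, and it is preserved by products, conjugation and translation.

\begin{theorem}\label{thm:inductive}
Let $0\le i\le m$. Then \eqref{eq:count} holds for all $1$-bounded $f_0,\dots,f_m$ such that $f_j\in\cE(V_j)$ for every $j>i$.
\end{theorem}

Theorem~\ref{thm:main} is the case $i=m$, and the case $i=0$ is Lemma~\ref{lem:base}. For the induction step, \emph{we fix $1\le i\le m$, write $V=V_i$, and assume Theorem~\ref{thm:inductive} for $i-1$}. Call a tuple $(f_j)_{0\le j\le m,\,j\ne i}$ \emph{admissible} if its members are $1$-bounded and $f_j\in\cE(V_j)$ for $j>i$.

\begin{definition}
Let $\cG$ be the convex hull of the functions
\begin{equation}\label{eq:generator}
 g(x,t)=\prod_{j\ne i}f_j(x+P_j(t)-P_i(t))
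\end{equation}
given by admissible tuples. The set of \emph{dual functions} is $\cD=\{\E_tg(\cdot,t):g\in\cG\}$. For a nonempty list $\cB$ of subspaces of $G$, put
\[
 \eps(\cB)=\sup\{\|F\|_{\cB}:F\in\cD,\ \E(F\vert V)=0\}.
\]
\end{definition}

Here $\|\cdot\|_{\cB}$ is the box norm recalled in Section~\ref{sec:prelim}. For a single subspace it is $\|F\|_H=\|\E(F\vert H)\|_2$.

\begin{lemma}\label{lem:dual}
Let $F\in\cD$ and let $H\subset G$ be a subspace.
\begin{enumerate}
\item For any $f_i:G\to\C$, the average $\E_xF(x)f_i(x)$ is a convex combination of counts $\Lam_P(f_0,\dots,f_m)$ with $(f_j)_{j\ne i}$ admissible.
\item The set $\cG$ is closed under products, conjugation, negation and translation in $x$.
\item We have $\E(F\vert H)\in\cD$ and $\|\E(F\vert H)-\E(F\vert H+V)\|_2\le2\eps(H)$.
\item If $H\supset V$, then $\eps(H)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), translate $x$ by $P_i(t)$. The operations in (2) preserve the set of functions \eqref{eq:generator}, and hence its convex hull. So $\cD$ is convex, symmetric and translation invariant. It therefore contains $\E(F\vert H)$ and $F'=\frac12(\E(F\vert H)-\E(F\vert H+V))$. As $F'$ is $H$-invariant and $\E(F'\vert V)=0$, we get $\|F'\|_2=\|F'\|_H\le\eps(H)$, which is (3). Part (4) holds because $\E(F\vert V)=0$ implies $\E(F\vert H)=0$ when $H\supset V$.
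\end{proof}

Our aim is to show that $\eps(\{0\})\ll p^{-c}$. By (3), this says that every dual function is almost $V$-invariant.

\subsection{Control along larger subspaces}

\begin{proposition}[Box norm control modulo $K$]\label{prop:pet}
Let $K\subset G$ be a subspace not containing $V$. Let $f_0,\dots,f_m$ be $1$-bounded, with $f_i$ being $K$-invariant. Then there are subspaces $H_1,\dots,H_s\supsetneq K$, with $1\le s\ll1$, such that
\[
 |\Lam_P(f_0,\dots,f_m)|\lesssim\|f_i\|_{H_1,\dots,H_s}.
\]
\end{proposition}

The subspaces are allowed to depend on the functions. This is why no concatenation is needed.

\subsection{From lists to single subspaces}

\begin{proposition}[Smoothing and degree lowering]\label{prop:lists}
For any subspaces $H_1,\dots,H_s\subset G$,
\[
 \eps(H_1,\dots,H_s)\lesssim_s\max_{1\le\ell\le s}\eps(H_\ell).
\]
\end{proposition}

Together the two propositions give $\eps(K)\lesssim\max_{H\supsetneq K}\eps(H)$ for $K\ne G$, and we descend from $\eps(G)=0$.

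For example, take $P_1(t)=(t^2,0)$ and $P_2(t)=(0,t^2+t)$ with $i=2$. The descent has two rounds. If $K$ is a line, the only larger subspace is $G$, so $\eps(K)\ll p^{-c}$. For $K=\{0\}$, PET induction produces lines that vary with the differencing parameters. Earlier proofs first concatenate these into the directions $(0,1)$ and $(-1,1)$, and then remove the second direction. Here the first round has already dealt with every line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Box norms and Fourier analysis}

Put $\Delta_hf(x)=f(x+h)\overline{f(x)}$ for $h\in G$. Given a list $\cB=(H_1,\dots,H_s)$ of subspaces, we abbreviate $h\in H_1\times\dots\times H_s$ to $h\in\cB$, and we set $\Delta_h=\Delta_{h_1}\cdots\Delta_{h_s}$ and $\sigma(h)=h_1+\dots+h_s$. For $s\ge1$ the box norm is defined by
\[
 \|f\|_{\cB}^{2^s}=\E_{h\in\cB}\E_{x\in G}\Delta_hf(x).
\]
It is unchanged by permuting the list or conjugating $f$. If $\cB'$ is a list of length $s'\ge1$, the definition gives
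\begin{equation}\label{eq:recursion}
 \|f\|_H=\|\E(f\vert H)\|_2,\qquad
 \|f\|_{\cB,\cB'}^{2^{s+s'}}=\E_{h\in\cB}\|\Delta_hf\|_{\cB'}^{2^{s'}}.
\end{equation}
Since $|\E_x\Delta_hf(x)|\le\|\Delta_hf\|_H$, Cauchy--Schwarz yields the monotonicity $\|f\|_{\cB}\le\|f\|_{\cB,H}$.

\begin{lemma}\label{lem:inverse}
For each $1$-bounded $f$ there is a unimodular $\chi\in\cE(V)$ with $\|f\|_{V,V}^4\le\|\overline\chi f\|_V^2$.
\end{lemma}

\begin{proof}
Let $z$ range over representatives of the cosets of $V$, and put $a_z(\xi)=\E_{v\in V}f(z+v)e_p(-\xi(v))$ for $\xi\in V^*$. Choose $\xi_z$ to maximize $|a_z|$, and set $\chi(z+v)=e_p(\xi_z(v))$. Parseval's identity gives $\sum_\xi|a_z(\xi)|^2\le1$, so
\[
 \|f\|_{V,V}^4=\E_z\sum_\xi|a_z(\xi)|^4\le\E_z|a_z(\xi_z)|^2=\|\overline\chi f\|_V^2.\qedhere
\]
\end{proof}

\subsection{The base case of Theorem \ref{thm:inductive}}

Hypothesis \eqref{eq:independence} enters only through the next lemma.

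\begin{lemma}\label{lem:nonconstant}
If the forms $\lambda_j\in V_j^*$, $1\le j\le m$, are not all zero, then $\sum_j\lambda_j(P_j(t))$ is a nonconstant polynomial.
\end{lemma}

\begin{proof}
Extending $\lambda_j$ to $G$ shows that $\lambda_j(P_j(t))\in W_j$. This polynomial is nonzero when $\lambda_j\ne0$, since $V_j$ is spanned by the coefficients of $P_j$. By \eqref{eq:independence} the sum is nonzero, and it vanishes at $0$.
\end{proof}

We use the Weil bound \cite{Weil}: if $\phi\in\F_p[t]$ and $1\le\deg\phi\le d<p$, then $|\E_te_p(\phi(t))|\le(d-1)p^{-1/2}$. The following computation is the same as in \cite{HS}.

\begin{lemma}\label{lem:base}
Theorem~\ref{thm:inductive} holds for $i=0$.
\end{lemma}

\begin{proof}
Let $\lambda_{j,x}$ be the forms attached to $f_j\in\cE(V_j)$. Then
\[
 \Lam_P(f_0,\dots,f_m)=\E_x\prod_{j=0}^mf_j(x)\cdot\E_te_p\Big(\sum_{j=1}^m\lambda_{j,x}(P_j(t))\Big).
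\]
The same formula gives $M_P$ if the average over $t$ is replaced by the indicator of $\lambda_{1,x}=\dots=\lambda_{m,x}=0$. The average and the indicator differ by at most $(d-1)p^{-1/2}$, by Lemma~\ref{lem:nonconstant} and the Weil bound.
\end{proof}

\subsection{A Cauchy--Schwarz lemma}

For $h,h'\in\cB$ and $\omega\in\{0,1\}^s$, let $h^\omega$ be obtained from $h$ by replacing $h_\ell$ with $h'_\ell$ wherever $\omega_\ell=1$, and let $|\omega|=\sum_\ell\omega_\ell$. The following inequalities are standard.

\begin{lemma}\label{lem:CS}
Let $\cB$ have length $s\ge1$. Let $a(x,h)$ be a product of $1$-bounded functions of $x\in G$ and $h\in\cB$, each of which is independent of at least one coordinate $h_\ell$. Then for every $x$, every function $\psi$ of $h$, and every $f:G\to\C$,
\begin{align}
 |\E_{h\in\cB}\psi(h)a(x,h)|^{2^s}&\le\E_{h,h'\in\cB}\prod_{\omega\in\{0,1\}^s}\cC^{|\omega|}\psi(h^\omega),\label{eq:CS1}\\
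 |\E_{x\in G}\E_{h\in\cB}f(x+\sigma(h))a(x,h)|&\le\|f\|_{\cB}.\label{eq:CS2}
\end{align}
\end{lemma}

\begin{proof}
Cauchy--Schwarz in the variables other than $h_1$ duplicates $h_1$ and removes the factors independent of it. Doing this for $h_1,\dots,h_s$ in turn proves \eqref{eq:CS1}. By \eqref{eq:CS1} and H\"older's inequality, the $2^s$th power of the left side of \eqref{eq:CS2} is at most $\E_{x,h,h'}\Delta_{h-h'}f(x+\sigma(h'))=\|f\|_{\cB}^{2^s}$.
\end{proof}

\section{PET induction modulo a subspace}\label{sec:pet}

Here we prove Proposition~\ref{prop:pet}. All polynomials in this section lie in $\F_p[t]^k$, have degree at most $d$, and may have constant terms. Let $\deg_KS$ be the degree of $S$ after its coefficients are reduced modulo $K$, where all constants have degree $0$.

\subsection{Systems and the differencing step}

A \emph{system} is a tuple $(Q;Q_1,\dots,Q_n)$ of nonconstant polynomials, with $n\ge0$, such that
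\[
 D:=\deg_KQ\ge1,\qquad \deg_KQ_j\le D,\qquad \deg_K(Q-Q_j)\ge1\qquad(1\le j\le n).
\]
The $Q_j$ need not be distinct. An \emph{average of $f$} along the system is an expression
\begin{equation}\label{eq:average}
 A=\E_{x,t}\,g_0(x)f(x+Q(t))\prod_{j=1}^ng_j(x+Q_j(t)),
\end{equation}
where all the functions are $1$-bounded and $f$ is $K$-invariant. Whenever a construction below produces a constant $Q_j$, we discard it and absorb its factor into $g_0$.

We assign a \emph{level} and a \emph{leading coefficient} to each nonconstant $S$. If $\deg_KS\ge1$, they are $d+\deg_KS$ and the top coefficient of $S$ modulo $K$, an element of $G/K$. If $\deg_KS=0$, they are the ordinary degree and top coefficient. Neither changes under $t\mapsto t+h$. The \emph{type} of a family of nonconstant polynomials is $(w_{2d},\dots,w_1)$, where $w_e$ is the number of distinct leading coefficients among its members of level $e$. Types are well ordered lexicographically.

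Among the members of lowest level in a system, choose $R$ with $\deg_K(Q-R)$ as large as possible. Since $Q$ has the highest level,
\begin{equation}\label{eq:dichotomy}
 \deg_K(Q-R)=D,\quad\text{or all members have the same level and leading coefficient.}
\end{equation}
For a member $S$ and $h\in\F_p$, write $S^{(h)}(t)=S(t+h)-R(t)$. Apply Cauchy--Schwarz in $x$ to \eqref{eq:average}, and then translate $x$ by $-R(t)$. This gives $|A|^2\le\E_{h\in\F_p}|A_h|$, where
\begin{equation}\label{eq:step}
 A_h=\E_{x,t}\,f(x+Q^{(h)}(t))\overline{f(x+Q^{(0)}(t))}\prod_{j=1}^ng_j(x+Q_j^{(h)}(t))\overline{g_j(x+Q_j^{(0)}(t))}.
\end{equation}

Any family of nonconstant polynomials taken from \eqref{eq:step} has smaller type than the original system. Indeed, subtracting $R$ does not affect the leading coefficients at levels above that of $R$. At the level of $R$ it translates them, and exactly one of them becomes zero and is lost.

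Both lemmas below are proved by induction on the type, for all $n$ at once, with constants depending on $n$, $d$ and the type. At most $2n+2$ polynomials occur in \eqref{eq:step}, so each step calls on boundedly many smaller types. The constants are therefore uniform in $h$, $p$, $K$ and the polynomials. As a system has only $O_{n,d}(1)$ possible types, the final constants depend only on $n$ and $d$.

\subsection{The linear case}

\begin{lemma}\label{lem:linear}
Suppose that $D=1$. Let $v$ and $v_j$ be the coefficients of $t$ in $Q$ and $Q_j$, let $v_0=0$, and put
\[
 \cH=\{K+\F_p(v-v_j):0\le j\le n\}.
\]
Then $|A|\le\|f\|_{\cB}$, where $\cB$ consists of $r=r(n,d)$ copies of each member of $\cH$.
\end{lemma}

\begin{proof}
We have $Q(t)\equiv Q(0)+tv$ modulo $K$. If $n=0$, then $A=\E_xg_0(x)\E(f\vert K+\F_pv)(x+Q(0))$, and so $|A|\le\|f\|_{K+\F_pv}$.

Let $n\ge1$. The second alternative in \eqref{eq:dichotomy} would give $\deg_K(Q-Q_1)=0$, so $R$ is one of the $Q_j$. Since $f$ is $K$-invariant, the first two factors in \eqref{eq:step} combine to $\Delta_{hv}f(x+Q^{(0)}(t))$. Modulo $K$, each of $Q^{(0)}$, $Q^{(0)}-Q_j^{(0)}$ and $Q^{(0)}-Q_j^{(h)}$ is linear, with slope among $v-v_1,\dots,v-v_n$. Hence $A_h$ is an average of $\Delta_{hv}f$ along a system of smaller type, again with $D=1$, whose set of subspaces is contained in $\cH$.

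By induction and monotonicity, $|A_h|\le\|\Delta_{hv}f\|_{\cB'}$ for all $h$. Here $\cB'$ consists of boundedly many copies of each member of $\cH$ and does not depend on $h$. H\"older's inequality, \eqref{eq:recursion} and the $K$-invariance of $f$ now give
\[
 |A|^2\le\E_{h\in\F_p}\|\Delta_{hv}f\|_{\cB'}\le\|f\|_{\cB',K+\F_pv}^2.
\]
Since $K+\F_pv\in\cH$, the claim follows by monotonicity.
\end{proof}

\subsection{The general case}

\begin{lemma}\label{lem:general}
For every average \eqref{eq:average} there are subspaces $H_1,\dots,H_s\supsetneq K$, with $1\le s\ll_n1$, such that $|A|\lesssim_n\|f\|_{H_1,\dots,H_s}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:linear} covers $D=1$, because $v-v_j\notin K$ there. Let $D\ge2$. We may assume $p>n+1$, since otherwise the claim is trivial.

Let $a\in G/K$ be the leading coefficient of $Q$, and let $S$ be any member of the system. Modulo $K$, the coefficient of $t^{D-1}$ in $Q(t+h)-S(t)$ is $Dha$ plus a term independent of $h$. Since $D<p$, it vanishes for at most one $h$. After discarding at most $n+1$ values, we can therefore fix $h$ so that $|A|^2\le|A_h|+(n+1)/p$ and
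\begin{equation}\label{eq:good}
 \deg_K(Q^{(h)}-S^{(0)})\ge D-1\ge1\qquad\text{for every member }S.
\end{equation}

We claim that $Q^{(h)}$, followed by the other polynomials in \eqref{eq:step}, is a system. Its differences from them are nonconstant modulo $K$, by \eqref{eq:good} and because $(Q^{(h)}-Q_j^{(h)})(t)=(Q-Q_j)(t+h)$. Taking $S=R$ in \eqref{eq:good} shows that $\deg_KQ^{(h)}\ge D-1\ge1$. In the first alternative of \eqref{eq:dichotomy} we have $\deg_KQ^{(h)}=D$. In the second, every polynomial in \eqref{eq:step} has degree at most $D-1$ modulo $K$. In both cases $Q^{(h)}$ has the largest degree modulo $K$, which proves the claim.

Regarding $\overline f$ as one of the auxiliary functions $g_j$, we see that $A_h$ is an average of $f$ along a system of smaller type. The induction hypothesis completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pet}]
Choose a linear form $\xi$ on $G$ that vanishes on $K$ but not on $V_i$. For $0\le j\le m$ with $j\ne i$, Lemma~\ref{lem:nonconstant} shows that $\xi(P_i-P_j)$ is nonconstant. Hence $\deg_K(P_i-P_j)\ge1$. Let $j_0\ne i$ maximize this degree. Then $Q=P_i-P_{j_0}$, followed by the polynomials $P_j-P_{j_0}=Q-(P_i-P_j)$ for $j\ne i$, is a system. Translating $x$ by $-P_{j_0}(t)$ writes $\Lam_P(f_0,\dots,f_m)$ as an average of $f_i$ along it, and Lemma~\ref{lem:general} applies.
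\end{proof}

\section{Norm smoothing and degree lowering}\label{sec:exchange}

We turn to Proposition~\ref{prop:lists}. The next lemma is used twice: with $\cX=\{1\}$ it exchanges a subspace for $V$, and with $H=V$ it deletes a repeated copy of $V$.

\subsection{An exchange lemma}

\begin{lemma}\label{lem:exchange}
Let $H\subset G$ be a subspace. Let $\cX$ be a multiplicative group of unimodular functions on $G$ such that $\Delta_v\chi$ is $H$-invariant for all $\chi\in\cX$ and $v\in V$. Suppose that
\begin{equation}\label{eq:hypothesis}
 |\langle F,\chi b\rangle|\le\|\chi b\|_V+\eta
\end{equation}
for all $F\in\cD$, all $\chi\in\cX$, and all $1$-bounded $H$-invariant $b$. Then for every $F\in\cD$, every list $\cB$ of length $s\ge0$, and every choice of $\chi_h\in\cX$ for $h\in\cB$,
\begin{equation}\label{eq:exchange}
 \Big(\E_{h\in\cB}\|\overline{\chi_h}\,\Delta_hF\|_H^2\Big)^{2^s}\le\|F\|_{\cB,V}^{1/2}+\eta.
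\end{equation}
\end{lemma}

When $s=0$, the only $h$ is the empty tuple and $\Delta_hF=F$.

\begin{proof}
For $h,h'\in\cB$ define the $1$-bounded functions
\[
 b_h=\E(\overline{\chi_h}\,\Delta_hF\vert H),\qquad u_h=\chi_hb_h,\qquad U_{h,h'}=\prod_{\omega\in\{0,1\}^s}\cC^{|\omega|}u_{h^\omega}.
\]
Collecting the two kinds of factors, we can write $U_{h,h'}=\chi_{h,h'}b_{h,h'}$, where $\chi_{h,h'}\in\cX$ and $b_{h,h'}$ is $1$-bounded and $H$-invariant. The average in \eqref{eq:exchange} equals $\delta:=\E_h\langle\Delta_hF,u_h\rangle$.

\smallskip
\emph{Step 1: $\delta^{2^s}\le\E_{h,h'}\|U_{h,h'}\|_V+\eta$.}
We have $\Delta_hF(x)=F(x+\sigma(h))a(x,h)$ with $a$ as in Lemma~\ref{lem:CS}. Write $F=\E_tg(\cdot,t)$ with $g\in\cG$, so that
\[
 \delta=\E_{x,t}\E_h\,g(x+\sigma(h),t)\overline{u_h(x)}\,a(x,h).
\]
H\"older's inequality and \eqref{eq:CS1}, applied for each $(x,t)$, give
\[
 \delta^{2^s}\le\E_{h,h'}\langle F_{h,h'},U_{h,h'}\rangle,\qquad
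 F_{h,h'}(x)=\E_t\prod_{\omega\in\{0,1\}^s}\cC^{|\omega|}g(x+\sigma(h^\omega),t).
\]
For $s=0$ this holds trivially, with equality. By Lemma~\ref{lem:dual}(2) we have $F_{h,h'}\in\cD$, so \eqref{eq:hypothesis} applies to each inner product.

\smallskip
\emph{Step 2: $\E_h\|U_{h,h'}\|_V^2\le\|F\|_{\cB,V}$ for every $h'$.}
Separating the factor with $\omega=0$, we have
\[
 \|U_{h,h'}\|_V^2=\E_xu_h(x)w_{h,h'}(x),\qquad
 w_{h,h'}=\overline{\E(U_{h,h'}\vert V)}\prod_{\omega\ne0}\cC^{|\omega|}u_{h^\omega}.
\]
The function $\chi_hw_{h,h'}$ is $H$-invariant, because
\[
 \chi_h(x)w_{h,h'}(x)=\Big(\E_{v\in V}\overline{\Delta_v\chi_{h,h'}(x)\,b_{h,h'}(x+v)}\Big)\prod_{\omega\ne0}\cC^{|\omega|}b_{h^\omega}(x)
\]
and every factor on the right is $H$-invariant. We may therefore drop the conditional expectation in the definition of $b_h$:
\[
 \|U_{h,h'}\|_V^2=\E_xb_h(x)\chi_h(x)w_{h,h'}(x)=\E_x\Delta_hF(x)w_{h,h'}(x).
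\]
Translate $x$ by $v\in V$, and average over $v$ and $h$. This gives
\[
 \E_h\|U_{h,h'}\|_V^2=\E_x\E_{h\in\cB}\E_{v\in V}\Delta_hF(x+v)\,\overline{\E(U_{h,h'}\vert V)(x)}\prod_{\omega\ne0}\cC^{|\omega|}u_{h^\omega}(x+v).
\]
Expand $\Delta_hF$. Apart from $F(x+\sigma(h)+v)$, every factor is $1$-bounded and independent of one of $h_1,\dots,h_s,v$. So Step 2 follows from \eqref{eq:CS2} for the list $(\cB,V)$.

\smallskip
The two steps and Cauchy--Schwarz in $(h,h')$ prove \eqref{eq:exchange}.
\end{proof}

\subsection{Deduction of Proposition \ref{prop:lists}}

Let $\cB$ be a list of length $r\ge0$.

First take any subspace $H$, and $\cX=\{1\}$. If $F\in\cD$ and $b$ is $1$-bounded and $H$-invariant, then Lemma~\ref{lem:dual}(3) gives
\[
 |\langle F,b\rangle|=|\langle\E(F\vert H),b\rangle|\le|\langle\E(F\vert H+V),b\rangle|+2\eps(H)\le\|b\|_V+2\eps(H).
\]
The last step uses that $\E(F\vert H+V)$ is $1$-bounded and $V$-invariant. Thus \eqref{eq:hypothesis} holds with $\eta=2\eps(H)$, and \eqref{eq:exchange} together with \eqref{eq:recursion} yields
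\begin{equation}\label{eq:smoothing}
 \eps(\cB,H)^{2^{2r+1}}\le\eps(\cB,V)^{1/2}+2\eps(H).
\end{equation}

Next take $H=V$, and let $\cX$ be the group of unimodular members of $\cE(V)$. For $\chi\in\cX$ and $v,v'\in V$ we have $\Delta_v\chi(x+v')=e_p(\lambda_x(v))$, so $\Delta_v\chi$ is $V$-invariant. By Lemma~\ref{lem:dual}(1), $\langle F,\chi b\rangle$ is a convex combination of counts in which $f_i=\overline{\chi b}\in\cE(V_i)$ and $(f_j)_{j\ne i}$ is admissible. Theorem~\ref{thm:inductive} for $i-1$ applies to these counts, and their main terms satisfy $|M_P|\le\|\chi b\|_V$. Thus \eqref{eq:hypothesis} holds with $\eta\ll p^{-c}$. Choose $\chi_h$ by applying Lemma~\ref{lem:inverse} to $\Delta_hF$. Then \eqref{eq:exchange} and \eqref{eq:recursion} yield
\begin{equation}\label{eq:lowering}
 \eps(\cB,V,V)^{2^{2r+2}}\le\eps(\cB,V)^{1/2}+O(p^{-c}).
\end{equation}

Use \eqref{eq:smoothing} to replace $H_1,\dots,H_s$ by $V$, one at a time. Writing $V^{\times s}$ for the list of $s$ copies of $V$, we obtain
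\[
 \eps(H_1,\dots,H_s)\lesssim_s\max\{\eps(V^{\times s}),\eps(H_1),\dots,\eps(H_s)\}.
\]
Since $\eps(V)=0$, using \eqref{eq:lowering} $s-1$ times gives $\eps(V^{\times s})\lesssim_s0$. This proves Proposition~\ref{prop:lists}.\qed

\section{Completion of proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:inductive}]
We first show that every proper subspace $K\subset G$ satisfies
\begin{equation}\label{eq:descent}
 \eps(K)\lesssim\max_{H\supsetneq K}\eps(H).
\end{equation}
By Lemma~\ref{lem:dual}(4) we may assume $K\not\supset V$. Let $F\in\cD$ satisfy $\E(F\vert V)=0$, and put $F'=\E(F\vert K)$. Then $F'$ is $K$-invariant, $F'\in\cD$, and $\E(F'\vert V)=0$. By Lemma~\ref{lem:dual}(1), the quantity $\|F\|_K^2=\langle F,F'\rangle$ is at most $|\Lam_P(f_0,\dots,f_m)|$ for some $1$-bounded functions with $f_i=\overline{F'}$. Propositions~\ref{prop:pet} and~\ref{prop:lists} now give
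\[
 \|F\|_K^2\lesssim\|F'\|_{H_1,\dots,H_s}\le\eps(H_1,\dots,H_s)\lesssim\max_\ell\eps(H_\ell)
\]
for some $H_1,\dots,H_s\supsetneq K$ with $s\ll1$. This proves \eqref{eq:descent}.

Since $\eps(G)=0$, downward induction on $\dim K$ gives $\eps(\{0\})\ll p^{-c}$ after $k$ steps. By Lemma~\ref{lem:dual}(3), it follows that $\|F-\E(F\vert V)\|_2\ll p^{-c}$ for every $F\in\cD$.

Now let $f_0,\dots,f_m$ be as in the theorem, and let $F=\E_tg(\cdot,t)$ with $g$ given by \eqref{eq:generator}. Then
\begin{align*}
 \Lam_P(f_0,\dots,f_m)=\E_xf_i(x)F(x)&=\E_xf_i(x)\E(F\vert V)(x)+O(p^{-c})\\
 &=\E_x\E(f_i\vert V)(x)F(x)+O(p^{-c})\\
 &=\Lam_P(f_0,\dots,\E(f_i\vert V_i),\dots,f_m)+O(p^{-c}).
\end{align*}
Since $\E(f_i\vert V_i)\in\cE(V_i)$, the case $i-1$ applies to the last count and evaluates it as $M_P(f_0,\dots,f_m)+O(p^{-c})$. This closes the induction on $i$. Taking $i=m$ proves Theorem~\ref{thm:main}.
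\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:szemeredi}]
We argue as in \cite{HS}. The function $\rho_j=\E(1_A\vert V_j)$ is positive on $A$. Averaging over each coset of $V_j$ gives $\E(1_A/\rho_j)\le1$, where the quotient is taken to be zero off $A$. By H\"older's inequality,
\[
 \delta^{m+1}\le\E\Big(1_A\prod_{j=1}^m\rho_j\Big)\prod_{j=1}^m\E(1_A/\rho_j)\le M_P(1_A,\dots,1_A).
\]
The lower bound now follows from Theorem~\ref{thm:main}. At most $p^k$ pairs have $t=0$, so the last assertion holds with $c'=\min(c,1)/(2m+2)$.
\end{proof}

\end{document}
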